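# Ellipsoidal collapse of evaporating drops: convex initial shapes, universality and the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a viscous drop that moves by Stokes flow with surface tension and loses mass by diffusion-limited evaporation. Fontelos, Hong and Hwang proved that small perturbations of a ball collapse to a point with an ellipsoidal shape. We prove such a collapse for every convex $C^{1,1}$ shape, provided the drop is small enough, and for a neighborhood of the ball that is independent of the surface tension. For arbitrary data and surface tension, the collapse is smoothly ellipsoidal exactly when the extinction is of Type I. This behavior is stable, and every ellipsoid occurs. The rescaled boundary converges at the optimal rate $(T-t)^{1/2}$. Convergence to an ellipsoid, and with it the $D^2$ law, also holds under a Lipschitz condition with no bound on the curvature. An example shows that a drop diffeomorphic to a ball can become singular before it vanishes.

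**Contents**

1. Introduction
2. Reformulation of the problem
3. The main theorems for the reformulated problem
4. Identification of the limit shape
5. The rate of convergence
6. Stability
7. A singularity before extinction
8. Convex drops

Appendix A. Local solvability

## 1. Introduction

When evaporation is limited by the diffusion of vapor, the squared diameter of a spherical drop decreases linearly in time. This is the $D^2$ law of Maxwell and Langmuir. Fontelos, Hong and Hwang [FHH] showed that the law survives small perturbations of the sphere, and that the perturbed drop vanishes with the shape of an ellipsoid. We ask how far from the sphere this picture remains true.

We use the model of [FHH]. The drop is a bounded domain $\Omega(t)\subset\mathbb R^3$ with boundary $\Gamma(t)$, outer normal $\mathbf n$ and mean curvature $\kappa$, which equals $1$ on the unit sphere. Put $\mathbf e(\mathbf v)=\nabla\mathbf v+\nabla\mathbf v^T$. The liquid has velocity $\sigma\mathbf v$, where $\sigma\ge0$ measures the surface tension and
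$$
\begin{cases}
-\nabla P+\Delta\mathbf v=0,\quad \operatorname{div}\mathbf v=0&\text{in }\Omega,\\
(-P\mathbf I+\mathbf e(\mathbf v))\mathbf n=-\kappa\mathbf n&\text{on }\Gamma,\\
\int_\Omega\mathbf v=\int_\Omega\mathbf v\times x=0 .
\end{cases}\tag{1.1}
$$
The vapor concentration solves
$$
\Delta\phi=0\ \text{ in }\mathbb R^3\setminus\overline\Omega,\qquad \phi=1\ \text{ on }\overline\Omega,\qquad\phi\to0\ \text{ at infinity},\tag{1.2}
$$
and the boundary moves with normal velocity
$$
V=\sigma\,\mathbf v\cdot\mathbf n-\tfrac12|\nabla\phi|,\qquad \Omega(0)=\Omega_0.\tag{1.3}
$$
The problem is invariant under $(x,t,\sigma)\mapsto(\lambda x,\lambda^2t,\sigma/\lambda)$. Thus a small drop is equivalent to a small surface tension.

Fix $3<p<\infty$. Let $\mathcal M$ be the space of bounded domains with connected boundary of class $W_p^{2-1/p}$, with the topology of graphs over smooth surfaces. This class contains all connected $C^{1,1}$ boundaries. A *solution* is a continuous curve in $\mathcal M$ that is smooth and satisfies (1.1)–(1.3) for $t>0$. Each $\Omega_0\in\mathcal M$ gives a unique maximal solution on a finite interval $[0,T)$; see Section 2.

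Let $D(t)$ be the diameter of the drop. Let $\rho(t)$ be the largest radius such that each boundary point is touched by an interior and an exterior ball of that radius. We set
$$
R(t)=\sqrt{T-t},\qquad q(t)=\frac{\rho(t)}{D(t)},\qquad N_\Omega(x)=\frac1{4\pi}\int_\Omega\frac{dy}{|x-y|}.
$$
A solid ellipsoid $E$ is *normalized* if it is centered at $0$ and $N_E(0)=\frac12$. The drop *collapses ellipsoidally* if there are a point $x_0$ and a normalized $E$ such that, for $t$ near $T$, the surface $(\Gamma(t)-x_0)/R(t)$ is the normal graph over $\partial E$ of a function $h(t)$ tending to $0$ in every $C^k$. Let $\mathcal G\subset\mathcal M\times[0,\infty)$ be the set of pairs $(\Omega_0,\sigma)$ for which this happens.

**Theorem 1.1 (Ellipsoidal collapse).**

(a) *Let $\Omega_0\in\mathcal M$ be convex. There are $\sigma_0>0$ and a neighborhood $\mathcal U$ of $\Omega_0$ with $\mathcal U\times[0,\sigma_0)\subset\mathcal G$.*

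(b) *The unit ball has a neighborhood $\mathcal U$ with $\mathcal U\times[0,\infty)\subset\mathcal G$.*

(c) *For any $\Omega_0\in\mathcal M$ and $\sigma\ge0$ the following are equivalent:*

- (i) *the drop collapses ellipsoidally;*
- (ii) $\liminf_{t\to T}q(t)>0$;
- (iii) *the extinction is of Type I, that is, $|\Omega(t)|\to0$ and $\liminf_{t\to T}\rho(t)/R(t)>0$.*

(d) *The set $\mathcal G$ is open, and $(x_0,T,E)$ is continuous on it. For each $\sigma\ge0$, every normalized ellipsoid occurs as a limit.*

(e) *Every ellipsoidal collapse satisfies*
$$
h(t)=R\,h_1+O(R^2\log^2R)\quad\text{in every }C^k(\partial E),
$$
*for a smooth function $h_1$ independent of $t$. In particular, $D^2=(\operatorname{diam}E)^2(T-t)+O((T-t)^{3/2})$. If $\sigma>0$ and $E$ is not a ball, then $h_1\neq0$.*

The proof is completed at the end of Section 8. The identification of the limit needs no control of the curvature.

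**Theorem 1.2 (Universality of the $D^2$ law).** *Let $\sigma\ge0$, and consider a solution with $|\Omega(t)|\to0$ as $t\to T$. Suppose that for $t$ near $T$ the domains $\Omega(t)/D(t)$ are uniformly Lipschitz. Suppose also that each of their boundary points is the vertex of an exterior circular cone of fixed height and fixed half-angle $\vartheta>\arccos(1/\sqrt3)$. Then there are $x_0$ and a normalized ellipsoid $E$ such that $(\Gamma(t)-x_0)/R(t)\to\partial E$ in Hausdorff distance. In particular, $D^2/(T-t)\to(\operatorname{diam}E)^2$.*

The hypothesis holds if the rescaled drops are uniformly $C^1$. It also holds if they are convex with bounded ratio of diameter to inradius.

The convexity in Theorem 1.1(a) cannot be replaced by a topological assumption.

**Theorem 1.3 (A singularity before extinction).** *There is a smooth domain $\Omega_0$, diffeomorphic to a ball, such that for all sufficiently small $\sigma\ge0$ the maximal solution has $\inf_{t<T}|\Omega(t)|>0$.*

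The theorem of [FHH] treats small $H^6$ perturbations of the ball for a fixed $\sigma$, and gives the rate $R^{\lambda_0}$ with $\lambda_0<1$. Parts (b) and (e) give the collapse for rougher data, uniformly in $\sigma$, and with the optimal exponent. Parts (a), (c) and (d) concern drops far from the ball. We do not rederive the first-order formulas of [FHH] for $(x_0,T,E)$.

For $\sigma=0$, the problem describes a bubble contracting in a porous medium, and there is a substantial literature. Ellipsoidal solutions were characterized in [DF, FS]. Entov and Etingof [EE1, EE2] showed in the plane that the Newtonian potential determines the extinction point and the limit shape. Formal and numerical studies in three dimensions are in [MKR, MKMM]. Collins, Kim and Munoz [CKM] recently proved Hausdorff convergence to ellipsoids, and to cylinders over ellipsoids, at hole closings of Hele-Shaw flow with a source. Convex planar bubbles were studied in [PV]. All of these works concern problems with no interior flow. When $\sigma>0$ the drops need not be nested, and the reduction to an obstacle problem is lost.

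We know of no earlier proof of (a) even for $\sigma=0$. That case shows that the Newtonian potential of a convex domain in $\mathcal M$ has a unique, nondegenerate maximum point. The uniqueness is a case of a conjecture recorded in [O].

Two questions remain open here. The number $\sigma_0$ in (a) depends on the shape, and we do not decide whether all convex drops collapse ellipsoidally for all $\sigma$. We also do not describe collapses to a point that violate the hypothesis of Theorem 1.2.

### 1.1. Overview of the proof

In Section 2 we replace the spherical harmonic expansions of [FHH] by an evolution law for $N_{\Omega(t)}$. For $\sigma=0$ it is the conservation law used by Entov and Etingof: inside the drop, the potential changes only by a constant. For $\sigma>0$ there is an error term, which is controlled by the decrease of the surface area. Section 3 states the results that we prove in terms of the potential.

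In Section 4 we show that the error disappears under rescaling. The potential of any limit shape is then quadratic, so that shape is an ellipsoid. In Section 5 we integrate the evolution law to obtain the first correction. In Section 6 we use the almost conserved Hessian of the potential to prove stability, and the isoperimetric ratio to handle large $\sigma$. Section 7 proves Theorem 1.3.

In Section 8 we compare solutions with $\sigma=0$ under Minkowski addition, using Borell's inequality for capacitary potentials. This preserves convexity and gives a Brunn–Minkowski inequality for $\max N_\Omega$. That inequality excludes a degenerate maximum, and hence a needle-like or flat collapse. Appendix A contains the local theory.

**Notation.** We write $N_t=N_{\Omega(t)}$, and similarly for other functions attached to the drop. The single layer potential is $\mathcal S_\Gamma f(x)=\frac1{4\pi}\int_\Gamma f(y)|x-y|^{-1}dS$. The volume radius is $r_\Omega=(3|\Omega|/4\pi)^{1/3}$. The *shape* of $\Omega$ is its homothetic copy with barycenter $0$ and volume $4\pi/3$. Positive constants $c,C$ may change from line to line.

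## 2. Reformulation of the problem

### 2.1. Local solvability and compactness of shapes

To treat large $\sigma$, we allow the law
$$
V=\alpha\,\mathbf v\cdot\mathbf n-\tfrac\beta2|\nabla\phi|,\qquad\alpha,\beta\ge0,\quad\alpha+\beta>0.\tag{2.1}
$$

**Proposition 2.1.** *For each $\Omega_0\in\mathcal M$, (2.1) has a unique maximal solution. Its lifetime is lower semicontinuous in $(\Omega_0,\alpha,\beta)$. The solution depends continuously on these data, in $\mathcal M$ on compact subintervals of $[0,T)$ and in $C^\infty$ on compact subintervals of $(0,T)$.*

This is proved in Appendix A. For (1.3) we have
$$
\frac d{dt}|\Omega|=-\frac12\int_\Gamma|\nabla\phi|.\tag{2.2}
$$
The isocapacitary inequality $\int_\Gamma|\nabla\phi|\ge4\pi r_\Omega$ then gives $T\le r_{\Omega_0}^2$.

**Corollary 2.2.** *Put $\ell=D^2/(1+\sigma D)$. For $c>0$ and every sufficiently small $\delta>0$ there is a $C^\infty$-compact family of shapes $\mathcal C$, independent of $\sigma$, with the following property. If a solution satisfies $q\ge c$ on $[t_0,t_2)$, then its shape lies in $\mathcal C$ for $t_0+\delta\ell(t_0)\le t<t_2$. If moreover $t_2=T$, then $D(t)\to0$.*

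*Proof.* Suppose $q(t')\ge c$. Measure lengths in units of $D(t')$ and time in units of $\ell(t')$. The law becomes (2.1) with $\alpha+\beta=1$.

Domains with $D=1$ and $q\ge c$ are uniformly $C^{1,1}$, so modulo translations they form a compact subset of $\mathcal M$. By Proposition 2.1, $t'+\delta\ell(t')<T$, and the shape at that time lies in a fixed $C^\infty$-compact family. By the intermediate value theorem, each $t$ in the statement equals $t'+\delta\ell(t')$ for some $t'\in[t_0,t)$. If $t_2=T$, the inequality $\delta\ell(t')<T-t'$ forces $D\to0$. ∎

### 2.2. The Newtonian potential of the drop

Define $W_\Omega=\mathcal S_\Gamma(\mathbf v\cdot\mathbf n)$. It is harmonic off $\Gamma$, and $W_{\lambda\Omega}(\lambda x)=\lambda W_\Omega(x)$.

**Lemma 2.3.** *Every solution satisfies, for $t>0$,*
$$
\partial_tN_t=-\tfrac12\phi_t+\sigma W_t\quad\text{in }\mathbb R^3,\tag{2.3}
$$
$$
\|\nabla W_t\|_{L^2(\mathbb R^3)}\le\|\mathbf v\|_{L^2(\Omega)},\qquad \frac d{dt}|\Gamma|\le-\sigma\|\mathbf e(\mathbf v)\|^2_{L^2(\Omega)}.\tag{2.4}
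$$

*Proof.* We have $\partial_tN_t=\mathcal S_\Gamma V$ and $\phi=\mathcal S_\Gamma|\nabla\phi|$, which gives (2.3). The first inequality in (2.4) follows from
$$
\int_{\mathbb R^3}|\nabla W|^2=\int_\Gamma W\,\mathbf v\cdot\mathbf n=\int_\Omega\mathbf v\cdot\nabla W.
$$
Testing (1.1) with $\mathbf v$ gives $2\int_\Gamma\kappa\,\mathbf v\cdot\mathbf n=-\|\mathbf e(\mathbf v)\|_{L^2}^2$. Therefore
$$
\frac d{dt}|\Gamma|=2\int_\Gamma\kappa V=-\sigma\|\mathbf e(\mathbf v)\|_{L^2}^2-\int_\Gamma\kappa|\nabla\phi|.
$$
The function $|\nabla\phi|$ is subharmonic outside the drop and has no flux at infinity. On $\Gamma$ it satisfies $\partial_{\mathbf n}|\nabla\phi|=-2\kappa|\nabla\phi|$. Hence the last integral is nonnegative. (Sharper inequalities of this kind are in [AM].) ∎

We use two classical facts [K, DF, FS].

- A bounded Lipschitz domain with connected boundary is an ellipsoid if and only if its Newtonian potential is a quadratic polynomial inside it.
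- If $E$ is normalized, then $\sqrt{T-t}\,E$ solves the problem with $\sigma=0$; see also [FHH, §5].

For normalized $E$ we write
$$
N_E=Q_E\ \text{ in }E,\qquad Q_E(y)=\tfrac12+\tfrac12A_Ey\cdot y,
$$
where $A_E$ is negative definite with trace $-1$.

**Lemma 2.4.** *The map $E\mapsto A_E$ is a homeomorphism from the normalized ellipsoids onto an open set of symmetric matrices of trace $-1$.*

*Proof.* Apply (2.3) to the self-similar solution between $\lambda E$ and $E$, and let $\lambda\to\infty$. Since $\phi\le1$, this gives $N_E\ge Q_E$ in $\mathbb R^3$.

Suppose $A_E=A_{E'}$. Then $N_{E'}-N_E$ is nonnegative on $E$, superharmonic outside $E$, and tends to zero at infinity. So it is nonnegative everywhere. By symmetry it vanishes, and $E=E'$. Both spaces are five-dimensional, and invariance of domain concludes the proof. ∎

## 3. The main theorems for the reformulated problem

The first theorem identifies the function $h_1$ of Theorem 1.1(e).

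**Theorem 3.1 (The first correction).** *Suppose that the drop collapses ellipsoidally with limit $E$. Then $h=Rh_1+O(R^2\log^2R)$ in every $C^k(\partial E)$, where $\psi=\mathcal S_{\partial E}h_1$ satisfies*
$$
y\cdot\nabla\psi-3\psi=2\sigma W_E\quad\text{in }E.\tag{3.1}
$$

Equation (3.1) determines $\psi$ up to a homogeneous harmonic cubic. The proof is in Section 5.

**Theorem 3.2 (Stability of ellipsoids).** *Let $E$ be a normalized ellipsoid and $\eta>0$. Then $(E,0)$ has a neighborhood in $\mathcal M\times[0,\infty)$ that is contained in $\mathcal G$, and on which the collapse data $(x_0,T,E')$ satisfy*
$$
|x_0|+|T-1|+|A_{E'}-A_E|<\eta.
$$

The proof is in Section 6.

**Theorem 3.3 (Convex drops without surface tension).** *Let $\Omega_0\in\mathcal M$ be convex and $\sigma=0$. Then $N_{\Omega_0}$ has a unique maximum point $x_0$, and $\nabla^2N_{\Omega_0}(x_0)$ is negative definite. The drop stays convex and collapses ellipsoidally to $x_0$, with*
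$$
T=2N_{\Omega_0}(x_0),\qquad A_E=\nabla^2N_{\Omega_0}(x_0).
$$

The proof is in Section 8.

## 4. Identification of the limit shape

### 4.1. The proof of Theorem 1.2

Let $\mathcal F$ consist of the homothetic copies of $\Omega(t)$, for $t$ near $T$, together with their limits under uniform convergence of the local Lipschitz graphs. Modulo homotheties, $\mathcal F$ is compact, and its members have the exterior cone property. Along convergent sequences, $N$ converges in $C^1(\mathbb R^3)$ and $\phi$ converges uniformly. Korn's inequality holds uniformly on $\mathcal F$, so the constraints in (1.1) give $\|\mathbf v\|_{L^2}\le CD\|\mathbf e(\mathbf v)\|_{L^2}$.

*Step 1. If $K\in\mathcal F$ and $y$ maximizes $N_K$, then $B(y,c\operatorname{diam}K)\subset K$.*

The function $f=\max N_K-N_K$ is nonnegative. Outside $\overline K$ it is harmonic and positive. Suppose that $f(y)=0$ for some $y\in\partial K$. Since $f\in C^{1,\gamma}$ for every $\gamma<1$, we have $f(x)=O(|x-y|^{1+\gamma})$.

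The second Legendre polynomial vanishes at $1/\sqrt3$. Thus, in a cone of half-angle greater than $\arccos(1/\sqrt3)$, the positive homogeneous harmonic function vanishing on the sides has degree less than $2$. A small multiple of it is a lower barrier for $f$ in a slightly smaller exterior cone at $y$. This is a contradiction. So the maximum points lie in $K$, and compactness gives the claim.

*Step 2. The error term.*

On $\mathcal F$ we have $|\Omega|\asymp D^3$, $|\Gamma|\asymp D^2$ and $\int_\Gamma|\nabla\phi|\asymp D$. By (2.2), $D\asymp R$. Then (2.4) gives $\sigma\int_t^T\|\mathbf e(\mathbf v)\|_{L^2}^2\,ds\le CR^2$. By the Korn and Cauchy–Schwarz inequalities,
$$
\sigma\int_t^T\|\nabla W_s\|_{L^2}\,ds\le C\sqrt\sigma\,R(t)^3.\tag{4.1}
$$
Integrating (2.3) up to $T$ and using Sobolev's inequality, we obtain
$$
\Big\|N_t-\frac12\int_t^T\phi_s\,ds\Big\|_{L^6(\mathbb R^3)}\le CR(t)^3.\tag{4.2}
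$$

*Step 3. Every limit is an ellipsoid.*

Let $t_k\to T$, $R_k=R(t_k)$ and $y_k\in\Omega(t_k)$. For $s<0$ put
$$
K_s^k=\big(\Omega(T+sR_k^2)-y_k\big)/R_k.
$$
These domains have diameter comparable to $|s|^{1/2}$, and $\|\phi_{K^k_s}\|_{L^6}\le C|s|^{1/4}$. After rescaling, the right side of (4.2) becomes $CR_k^{1/2}|s|^{3/2}$. Hence the curves $s\mapsto N_{K_s^k}\in L^6$ are asymptotically equicontinuous on compact subsets of $(-\infty,0)$.

Two members of $\mathcal F$ of size about one, whose potentials are close in $L^6$, lie at bounded distance from each other. Since $0\in K^k_{-1}$, the sets $K_s^k$ are therefore bounded uniformly in $k$, locally in $s$. By the Arzelà–Ascoli argument, a subsequence converges for every $s<0$ to a domain $K_s\in\mathcal F$, and
$$
N_{K_s}=\frac12\int_s^0\phi_{K_\tau}\,d\tau.\tag{4.3}
$$

Each $\phi_{K_\tau}$ is superharmonic. Applying $-\Delta$ to (4.3) therefore shows that $K_s$ decreases in $s$. Take $y\in\bigcap_s\overline{K_s}$. Then $N_{K_s}(y)=|s|/2=\max N_{K_s}$, so $B(y,c|s|^{1/2})\subset K_s$ by Step 1.

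For large $|s|$, interior estimates give $|\nabla^3N_{K_s}|\le C|s|^{-1/2}$ on $K_{-1}$. By (4.3), $N_{K_s}-N_{K_{-1}}$ is constant on $K_{-1}$ for $s<-1$. Letting $s\to-\infty$, we find that $N_{K_{-1}}$ is quadratic in $K_{-1}$. Thus $K_{-1}$ is a translate of a normalized ellipsoid.

*Step 4. The limit is unique.*

The ellipsoids in Step 3 form a compact family modulo translations. So for $t$ near $T$, the potential $N_t$ has a unique maximum point $x(t)$, and $H(t)=\nabla^2N_t(x(t))\le-c\mathbf I$. Near $x(t)$ we have $\phi=1$. The implicit function theorem and (2.3) give
$$
H\dot x=-\sigma\nabla W_t(x(t)),\qquad \dot H=\sigma\nabla^2W_t(x(t))+\nabla^3N_t(x(t))\dot x.
$$
By interior estimates on $B(x(t),cR)$,
$$
|\dot x|+R|\dot H|\le C\sigma R^{-3/2}\|\nabla W_t\|_{L^2}.
$$
Apply (4.1) on the successive intervals during which $R$ is halved, and sum. It follows that $x(t)=x_0+O(R^{3/2})$ for some $x_0$, and that $H(t)$ converges. By Lemma 2.4, all limits of $(\Omega(t)-x_0)/R$ are the same normalized ellipsoid. ∎

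### 4.2. The Type I criterion

**Proposition 4.1.** *The three conditions of Theorem 1.1(c) are equivalent.*

*Proof.* Clearly (i) implies (iii).

Assume (ii). By Corollary 2.2, $D\to0$ and the shapes eventually lie in a $C^\infty$-compact family. Theorem 1.2 applies, and compactness upgrades its conclusion to $C^\infty$ convergence. So (i) holds.

Assume (iii). For $t$ near $T$ choose $a=c\sqrt{T-t}\le\rho$, and set $n=|\Omega|/a^3$. Since $\Gamma$ is connected and has interior balls of radius $a$,
$$
|\Omega\cap B(x,s)|\ge ca^2s\qquad(x\in\Gamma,\ a\le s\le D/2).\tag{4.4}
$$
Thus $N_t\ge ca^2\log(D/2a)$ on $\Gamma$. As $n\le(D/a)^3$, this gives $N_t\ge ca^2\log n$ on $\Gamma$ when $n$ is large.

By symmetry of the Newtonian kernel, $\int_\Gamma N_t|\nabla\phi|=\int_\Omega\phi=|\Omega|$. So (2.2) provides a constant $n_0$ such that
$$
-\frac d{dt}\log|\Omega|\le\frac C{(T-t)\log n}\le\frac1{4(T-t)}\qquad\text{whenever }n\ge n_0.
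$$
If $n$ is ever at least $n_0$, it increases from then on, and $|\Omega(t)|\ge c(T-t)^{1/4}$.

On the other hand, comparison with an interior ball gives $|\nabla\phi|\le1/a$ on $\Gamma$, and $|\Gamma|$ is bounded by (2.4). Since $|\Omega|\to0$, (2.2) gives $|\Omega(t)|\le C(T-t)^{1/2}$. Hence $n<n_0$ for all $t$ near $T$. Now (4.4) with $s=D/2$ gives $D\le Ca$, which proves (ii). ∎

## 5. The rate of convergence

We first show that the interior potential controls the boundary. Let $E_h$ be the domain bounded by the normal graph of $h$ over $\partial E$. For $y\in\partial E$ put
$$
\mathcal J(h)(y)=(N_{E_h}-Q_E)\big(y+h(y)\mathbf n(y)\big).
$$

**Lemma 5.1.** *For each $k$ there is $m$ such that, if $\|h\|_{C^m}$ is small enough,*
$$
\|h-\mathcal S_{\partial E}^{-1}\mathcal J(h)\|_{C^k}\le C\|h\|_{C^m}^2,\qquad \|h\|_{C^k}\le C\|\mathcal J(h)\|_{C^m}.
$$

*Proof.* The map $\mathcal J$ is smooth between Hölder spaces, with a fixed loss of derivatives (Appendix A.1), and $\mathcal J(0)=0$. The gradient of $N_E-Q_E$ vanishes on $\partial E$, so $\mathcal J'(0)=\mathcal S_{\partial E}$. This operator is an isomorphism from $C^{k,\gamma}(\partial E)$ to $C^{k+1,\gamma}(\partial E)$. Taylor's formula gives the first estimate, with some index $m'\geq k$ in place of $m$.

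The interpolation inequality $\|h\|_{C^{m'}}^2\le C\|h\|_{C^k}\|h\|_{C^{2m'}}$ allows us to absorb the quadratic term. This gives the second estimate. ∎

*Proof of Theorem 3.1.* Take $x_0=0$ and use $R$ as the time parameter. Set
$$
K_R=\Omega(T-R^2)/R,\qquad \Psi_R=N_{K_R}-Q_E,\qquad w_R=W_{K_R}.
$$
The functions $\Psi_R$ and $w_R$ are harmonic in $K_R$ and uniformly smooth up to the boundary. Moreover $\Psi_R\to0$.

Choose $R_1$ so small that for $R\le R_1$ the domain $K_R$ is convex and contains a fixed ball about $0$. On $\Gamma$ we have $|\mathbf v|\le C$ and $|\nabla\phi|\ge c/R$. We may therefore also assume $V<0$ for $R\le R_1$, so that the drops are nested. Integration of (2.3) gives, for $y\in K_R$,
$$
R^2\Psi_R(y)=R_1^2\Psi_{R_1}(Ry/R_1)+2\sigma\int_R^{R_1}r^2w_r(Ry/r)\,dr.\tag{5.1}
$$

Let $\Pi_j$ extract the homogeneous Taylor polynomial of degree $j$ at $0$, and put $\Pi'=I-\sum_{j\le3}\Pi_j$. For $j\le2$, the quantity $R^{2-j}\Pi_j\Psi_R$ tends to zero. Hence (5.1) splits into
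$$
\Pi_j\Psi_R=-2\sigma R\int_0^1s^{2-j}\,\Pi_jw_{Rs}\,ds\qquad(j\le2),\tag{5.2}
$$
$$
\Pi_3\Psi_R=R\Big(R_1^{-1}\Pi_3\Psi_{R_1}+2\sigma\int_R^{R_1}\Pi_3w_r\,\frac{dr}r\Big),\tag{5.3}
$$
$$
\Pi'\Psi_R(y)=2\sigma R\int_{R/R_1}^1s^{-4}(\Pi'w_{R/s})(sy)\,ds+O(R^2).\tag{5.4}
$$
Here and below the error terms are measured in an arbitrary $C^k$ norm. By Taylor's formula, the integrand in (5.4) is bounded in $C^k(K_R)$. Thus $\Psi_R=O(R|\log R|)$, and Lemma 5.1 gives $h=O(R|\log R|)$.

Extend $W_E|_{\overline E}$ smoothly to $\mathbb R^3$. Smooth dependence on the domain gives
$$
w_r=W_E+O(r|\log r|)\quad\text{on }K_r.
$$
Since $E=-E$, the function $W_E$ is even in $E$, so $\Pi_3W_E=0$. The bracket in (5.3) therefore equals $p_3+O(R|\log R|)$ for a homogeneous harmonic cubic $p_3$.

Substituting into (5.2) and (5.4), we obtain $\Psi_R=R\psi+O(R^2\log^2R)$, where
$$
\psi(y)=p_3(y)-2\sigma\sum_{j\le2}\frac{\Pi_jW_E(y)}{3-j}+2\sigma\int_0^1s^{-4}(\Pi'W_E)(sy)\,ds.
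$$
This function is smooth. It is harmonic in $E$ and satisfies (3.1) there. Finally $\mathcal J(h)=R\psi|_{\partial E}+O(R^2\log^2R)$, and Lemma 5.1 gives the expansion with $h_1=\mathcal S_{\partial E}^{-1}(\psi|_{\partial E})$. ∎

## 6. Stability

### 6.1. The proof of Theorem 3.2

Fix $t_1\in[\frac12,1)$, and let $q_0$ be the value of $q$ for $E$. For data close to $(E,0)$, Proposition 2.1 shows that the solution is $C^\infty$-close to $\sqrt{1-t}\,E$ on $[\frac14,t_1]$.

Let $[\frac14,t_2)$ be the maximal interval on which $q>q_0/2$. By Corollary 2.2, the shapes for $t_1\le t<t_2$ lie in a compact family $\mathcal C$ depending only on $E$. By Hopf's lemma and compactness, on this interval
$$
|\nabla\phi|\ge c/D\ \text{ on }\Gamma,\qquad|\mathbf v|\le C,\qquad|\nabla^2W_t|\le C/D\ \text{ in }\Omega.
$$
If $\sigma$ is small, a continuity argument gives $V\le-c/D$. The drops are then nested and $(D^2)'\le-c$ almost everywhere, so $\int_{t_1}^{t_2}dt/D\le CD(t_1)$. Differentiating (2.3) twice in space yields
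$$
\sup_{\Omega(t)}|\nabla^2N_t-A_E|\le\sup_{\Omega(t_1)}|\nabla^2N_{t_1}-A_E|+C\sigma D(t_1).\tag{6.1}
$$
The right side is as small as we wish for data close enough to $(E,0)$.

The left side of (6.1) depends only on the shape, and is continuous on $\mathcal C$. By Lemma 2.4 it vanishes only at the shape of $E$. So the shapes remain $C^\infty$-close to that of $E$, and $q>3q_0/4$. Hence $t_2=T$, and Proposition 4.1 shows that the collapse is ellipsoidal.

Letting $t\to T$ in (6.1) bounds $|A_{E'}-A_E|$. Moreover $x_0\in\overline{\Omega(t_1)}$ and $0<T-t_1\le CD(t_1)^2$. The theorem follows by choosing first $t_1$ close to $1$, and then the neighborhood. ∎

**Corollary 6.1.** *Theorem 1.1(d) holds.*

*Proof.* If $(\Omega_0,\sigma)\in\mathcal G$, then $((\Omega(t)-x_0)/R,\sigma R)\to(E,0)$. Choose $t$ so that this pair lies in the interior of the neighborhood given by Theorem 3.2. Continuous dependence up to time $t$, together with scaling, proves openness and continuity.

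Let $\mathcal B$ be a small closed ball about $A_E$ in the open set of Lemma 2.4. Write $E_A$ for the ellipsoid with matrix $A$. For small $s\ge0$, all pairs $(E_A,s)$ with $A\in\mathcal B$ belong to $\mathcal G$. The map sending $A$ to the matrix of the limit ellipsoid is continuous, and tends uniformly to the identity as $s\to0$.

By Brouwer's theorem, this map takes the value $A_E$ when $s$ is small. For $\sigma>0$, the initial domain $(s/\sigma)E_A$ then has limit $E$. For $\sigma=0$, take $E$ itself. ∎

### 6.2. Large surface tension

Let $I=|\Gamma|^{3/2}/|\Omega|$.

**Lemma 6.2.** *Let $\mathcal C$ be a $C^\infty$-compact family of shapes. There is $\epsilon>0$, independent of $\sigma$, such that $dI/dt\le0$ whenever $\sigma r_\Omega\ge1$, the shape lies in $\mathcal C$, and its boundary is $\{(1+g(\omega))\omega:\omega\in S^2\}$ with $\|g\|_{C^3}\le\epsilon$.*

*Proof.* By scaling, assume that the drop equals its shape at the time considered, with surface tension $s\ge1$. Minkowski's identity $\int_\Gamma\kappa\,x\cdot\mathbf n=|\Gamma|$ gives
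$$
\frac d{dt}\log I=\frac3{|\Gamma|}\int_\Gamma\Big(\kappa-\frac{|\Gamma|}{3|\Omega|}\Big)\Big(V+\frac12x\cdot\mathbf n\Big).
$$
Let $g_l$ be the component of $g$ of spherical harmonic degree $l$. The normalization of the shape gives $g_0,g_1=O(\|g\|_{C^3}^2)$. The linearization at the ball [FHH, Lemmas 4.1 and 4.2] gives, with uniform errors,
$$
\kappa-\frac{|\Gamma|}{3|\Omega|}=\frac12\sum_{l\ge2}(l-1)(l+2)g_l+O(\|g\|_{C^3}^2),
$$
$$
V+\frac12x\cdot\mathbf n=-\sum_{l\ge2}\Big(\frac{l-2}2+s\,\frac{l(l+2)(2l+1)}{4(2l^2+4l+3)}\Big)g_l+O(s\|g\|_{C^3}^2).
$$
The integral is therefore at most $-cs\|g\|_{L^2}^2+Cs\|g\|_{C^3}^3$. All derivatives of $g$ are bounded on $\mathcal C$, so interpolation gives $\|g\|_{C^3}^3\le C\|g\|_{L^2}^{5/2}$. The integral is nonpositive for small $\epsilon$. ∎

**Proposition 6.3.** *Theorem 1.1(b) holds.*

*Proof.* The unit ball $B$ collapses self-similarly for every $\sigma$. Since $\mathcal G$ is open, $\mathcal U_0\times[0,2]\subset\mathcal G$ for some neighborhood $\mathcal U_0$ of $B$.

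For $\sigma>2$, use the time $(1+\sigma)t$. The law becomes (2.1) with $\alpha+\beta=1$ and $\beta\le\frac13$. Put $t_1=1/(1+\sigma)$. By Proposition 2.1, data close to $B$ stay $C^\infty$-close to the shrinking ball on $[t_1/2,t_1]$, uniformly in $\sigma>2$. Given $\eta>0$, we can thus choose a neighborhood $\mathcal U\subset\mathcal U_0$, independent of $\sigma$, so that on this interval
$$
q>\tfrac14,\qquad I<I(B)+\eta,\qquad\sigma r_\Omega>1.\tag{6.2}
$$

Let $[t_1,t_2)$ be the maximal interval on which (6.2) holds. By Corollary 2.2, $t_2<T$, and the shapes on $[t_1,t_2]$ lie in a compact family independent of $\sigma$ and $\eta$. Only the ball minimizes $I$. So if $\eta$ is small, all these shapes lie in $\mathcal U_0$, have $q>\frac13$, and satisfy the hypothesis of Lemma 6.2.

Consequently $I$ does not increase, and the condition that fails at $t_2$ is the third one. At that time, the rescaled drop is a member of $\mathcal U_0$ with surface tension $1$. It therefore collapses ellipsoidally. ∎

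## 7. A singularity before extinction

*Proof of Theorem 1.3.* Let $\varrho$ denote the distance from the $x_3$-axis. Take a solid torus about this axis, close its hole by a thin membrane, and smooth the result. For every small $\epsilon>0$ this gives a rotationally invariant $\Omega_0$, diffeomorphic to a ball, with
$$
|\Omega_0\cap\{\varrho<3\}|\le\epsilon,\qquad|\Omega_0\cap\{\varrho>3\}|\ge1,\qquad|\Omega_0|+|\Gamma(0)|\le C.
$$
All constants in this proof are independent of $\epsilon$ and of $\sigma\le1$. By uniqueness, $\Omega(t)$ is a rotationally invariant topological ball, so it meets the axis. Let $\mu=|\nabla\phi|\,dS$. Its Newtonian potential is $\phi\le1$.

*Step 1. We have $\mu(\{\varrho\ge2\})\le C$.*

Consider the components of $\Omega\cap\{\varrho>1\}$ whose closures meet $\{\varrho\ge2\}$. Each extends to $\varrho=1$, so its meridian section has diameter $d_i\ge1$. The boundary of that section in $\{\varrho>1\}$ has length at least $d_i/\sqrt2$. Hence $\sum d_i\le C|\Gamma|\le C$, by (2.4).

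Each component lies in a ball of radius $Cd_i$. Since $\phi\le1$, a ball of radius $d$ has $\mu$-measure at most $4\pi d$. Summing proves the claim.

*Step 2. If $\Omega(t)$ meets $\{\varrho>2\}$, then $\mu(\{\varrho<2\})\ge c$.*

Write $\phi=\phi_1+\phi_2$, where $\phi_1$ and $\phi_2$ are the potentials of $\mu$ restricted to $\{\varrho<2\}$ and $\{\varrho\ge2\}$. By Step 1, the mean of $\phi_2$ on any segment of the axis of length $L\ge2$ is at most $CL^{-1}\log L$. So every segment of a certain fixed length contains a point where $\phi_2\le\frac12$.

The function $1-\phi_2$ is nonnegative and harmonic in $\{\varrho<2\}$. By Harnack's inequality it is at least $c$ on $\{\varrho\le1\}$. Thus $\phi_1\ge c$ on $\overline\Omega\cap\{\varrho\le1\}$.

The projection of $\overline\Omega$ along the axis covers the unit disk. Lift the area measure of the disk to the highest points of $\overline\Omega$ above it. The lifted measure $\nu$ has mass $\pi$ and potential at most $\frac12$. Therefore
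$$
c\pi\le\int\phi_1\,d\nu\le\tfrac12\mu(\{\varrho<2\}).
$$

*Step 3. The mass balance.*

Choose a smooth $0\le f(\varrho)\le1$, equal to $1$ for $\varrho\le2$ and to $0$ for $\varrho\ge3$. Then
$$
\frac d{dt}\int_\Omega f=\sigma\int_\Omega f'v_\varrho-\frac12\int f\,d\mu,
$$
and the same formula holds for $1-f$. By rotational invariance, the azimuthal diagonal entry of $\mathbf e(\mathbf v)$ is $2v_\varrho/\varrho$. So (2.4) bounds the integral over $[0,t]$ of the first term on the right by $C\sqrt{\sigma t}$.

By Step 1 there is a fixed $t_0>0$ such that $\int_{\Omega(t)}(1-f)\ge\frac12$ for $t<\min(t_0,T)$. For these times, Step 2 gives
$$
0\le\int_{\Omega(t)}f\le\epsilon+C\sqrt\sigma-ct.
$$
If $\epsilon$ and $\sigma$ are small, it follows that $T<t_0$. Hence $|\Omega(t)|\ge\frac12$ on $[0,T)$. ∎

## 8. Convex drops

Until the final proof we take $\sigma=0$. The drops then decrease strictly, by Hopf's lemma.

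### 8.1. Comparison under Minkowski addition

We use the following theorem of Borell [B]; see also [CS]. For convex bodies $K,L\subset\mathbb R^3$ and $0<s,\lambda<1$,
$$
(1-\lambda)\{\phi_K\ge s\}+\lambda\{\phi_L\ge s\}\subset\{\phi_{(1-\lambda)K+\lambda L}\ge s\}.\tag{8.1}
$$
Taking $K=L$ shows that these level sets are convex. We write $\operatorname{co}$ for the closed convex hull.

**Lemma 8.1.** *Let $K(t),L(t),M(t)$ be solutions with convex initial data, and let $0<\lambda<1$. If $(1-\lambda)K(0)+\lambda L(0)\subset M(0)$, then*
$$
(1-\lambda)\operatorname{co}K(t)+\lambda\operatorname{co}L(t)\subset\overline{M(t)}
$$
*as long as all three solutions exist. In particular, convexity is preserved.*

*Proof.* After translations, $0$ belongs to all three initial domains. Fix $0<\theta<1$ and put
$$
Z(t)=\theta\big[(1-\lambda)\operatorname{co}K(t)+\lambda\operatorname{co}L(t)\big].
$$
It suffices to show that $Z(t)\subset M(\theta^3t)$. This holds at $t=0$. Suppose that it first fails at $t>0$, at a point $z\in\partial M(\theta^3t)$ with outer normal $\mathbf n$.

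Write $z=\theta\sum\lambda_ix_i$ with $\lambda_i>0$. Here the points $x_i\in\overline{K(t)}$ have total weight $1-\lambda$, and the points $x_i\in\overline{L(t)}$ have total weight $\lambda$. Moving one $x_i$ within its own domain keeps $z$ in $\overline{M(\theta^3t)}$. So each $x_i$ is a boundary point with outer normal $\mathbf n$. Let $g_i$ and $g$ be the values of $|\nabla\phi|$ for the respective domains at $x_i$ and at $z$.

At time $t-s$, the boundary through $x_i$ was displaced by $\frac s2g_i\mathbf n+o(s)$. The boundary of $M(\theta^3\,\cdot)$ was displaced by $\frac s2\theta^3g\,\mathbf n+o(s)$. The inclusion held at that time, so
$$
\sum\lambda_ig_i\le\theta^2g.
$$

Next, the level set $\{\phi\ge1-\epsilon\}$ of the domain containing $x_i$ contains a point $x_i+\epsilon g_i^{-1}\mathbf n+o(\epsilon)$. So does the corresponding level set of the convex hull. By (8.1) and $\phi_{Z(t)}\le\phi_{M(\theta^3t)}$, the level set for $M(\theta^3t)$ contains a point $z+\theta\epsilon\sum\lambda_ig_i^{-1}\mathbf n+o(\epsilon)$. Hence
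$$
\theta\sum\lambda_ig_i^{-1}\le g^{-1}.
$$

Multiplying the two inequalities and using Cauchy–Schwarz gives
$$
1\le\Big(\sum\lambda_ig_i\Big)\Big(\sum\lambda_ig_i^{-1}\Big)\le\theta,
$$
a contradiction. The last assertion is the case $K=L=M$. ∎

### 8.2. Regularity

The next argument is the standard one for the obstacle problem [AC, DS]. It uses two boundary Harnack theorems. Suppose that two harmonic functions above a Lipschitz graph vanish on it, that the second is positive, and that their quotient is bounded. Then the quotient is $C^\gamma$ up to the graph in a smaller ball, for some $\gamma>0$ [JK]. If the graph is $C^{1,\gamma}$, the quotient is $C^{1,\gamma}$ [DS]. In both cases the estimates depend only on the bounds for the graph and the quotient.

**Lemma 8.2.** *Let $\Omega_0$ be convex and $t>0$. Suppose that $\Omega(t)$ contains a ball $B$ of radius $r$, that $D(t)\le\Lambda r$, and that $\operatorname{dist}(\Omega(t),\partial\Omega_0)\ge r/\Lambda$. Then $q(t)\ge c(\Lambda)$.*

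*Proof.* Rescale so that $r=1$. By (2.3),
$$
w:=N_t-N_0+\frac t2=\frac12\int_0^t(1-\phi_s)\,ds.
$$
Both $w$ and $\nabla w$ vanish on $\overline{\Omega(t)}$. In $\Omega_0\setminus\overline{\Omega(t)}$ we have $w>0$ and $\Delta w=1$. The superlevel sets of each $\phi_s$ are convex and contain $B$. So $w$ is nondecreasing along every ray starting in $B$.

In a ball of radius $c(\Lambda)$ about any boundary point, we can therefore choose coordinates in which $\Gamma(t)$ is a uniformly Lipschitz graph $x_3=f(x_1,x_2)$, and $|\partial_iw|\le C(\Lambda)\partial_3w$. These derivatives are harmonic above the graph and vanish on it, and $\partial_3w>0$ above it.

The quotient $\partial_iw/\partial_3w$ has boundary value $-\partial_if$. The first boundary Harnack theorem bounds $f$ in $C^{1,\gamma}$, and the second then bounds it in $C^{2,\gamma}$. For a convex body, a curvature bound gives interior balls of a definite radius, by Blaschke's rolling theorem. ∎

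### 8.3. The proof of Theorem 3.3

*Step 1. Extinction at a single point.*

Suppose that $|\Omega(t)|$ does not tend to zero. By convexity the inradius is bounded below, so Lemma 8.2 bounds $q$ from below on $[T/2,T)$. Then $D\to0$ by Corollary 2.2, a contradiction. Thus $|\Omega(t)|\to0$, and (2.3) gives
$$
N_0=\frac12\int_0^T\phi_s\,ds.
$$
Hence $\max N_0=T/2$. The maximum is attained exactly on $\bigcap_t\overline{\Omega(t)}$, a nonempty compact convex subset of $\Omega_0$.

If this set contained a segment, the analytic function $N_0|_{\Omega_0}$ would be constant on the whole chord through that segment. The set would then reach $\partial\Omega_0$, which is impossible. So it is a single point $x_0$.

*Step 2. A Brunn–Minkowski inequality.*

Put $m(K)=\max N_K$. By Step 1, $2m(K)$ is the lifetime of a smooth convex drop $K$. Let $K,L,M$ be smooth and convex, with $M\supset(1-\lambda)K+\lambda L$. By Lemma 8.1, the volume of $M(t)$ cannot tend to zero while both $K(t)$ and $L(t)$ continue to exist. So $m(M)\ge\min(m(K),m(L))$.

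The functional $m$ is continuous on convex bodies and homogeneous of degree two. Approximation and normalization therefore give, for all convex bodies,
$$
m(K+L)^{1/2}\ge m(K)^{1/2}+m(L)^{1/2}.\tag{8.2}
$$

*Step 3. The maximum is nondegenerate.*

Take $x_0=0$ and $K=\Omega(t_0)$ for some $t_0>0$. Then $K$ is smooth and convex, $N_K=N_0-t_0/2$ in $K$, and $0$ is the unique maximum point of $N_K$.

Let $L$ be a smooth uniformly convex body with support function $H$. The boundary of $K+\epsilon L$ is parametrized by $y+\epsilon\nabla H(\mathbf n(y))$ with $y\in\partial K$. Hence $f(\epsilon,x)=N_{K+\epsilon L}(x)$ is smooth for small $\epsilon\ge0$ and $x$ near $0$, and
$$
\partial_\epsilon f(0,\cdot)=U:=\mathcal S_{\partial K}(H\circ\mathbf n).
$$
The maximum points of $f(\epsilon,\cdot)$ tend to $0$, so the right derivative of $m(K+\epsilon L)$ at $\epsilon=0$ is $U(0)$. By (8.2), $m(K+\epsilon L)^{1/2}$ is concave in $\epsilon$. Consequently, for all $x$,
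$$
f(\epsilon,x)\le m(K)+\epsilon U(0)+C\epsilon^2.
$$

Suppose that $\nabla^2N_K(0)e=0$ for a unit vector $e$. For each fixed $s\in\mathbb R$,
$$
f(\epsilon,\epsilon se)=m(K)+\epsilon U(0)+\epsilon^2\Big(s\,\partial_eU(0)+\tfrac12\partial_\epsilon^2f(0,0)\Big)+O(\epsilon^3).
$$
The bracket is at most $C$ for all $s$, so $\partial_eU(0)=0$. That is,
$$
\int_{\partial K}H(\mathbf n(y))\,\frac{y\cdot e}{|y|^3}\,dS=0.\tag{8.3}
$$

Every smooth function on $S^2$ is a difference of two such support functions. So (8.3) holds for all smooth $H$. Choose $H\ge0$ supported close to $e$, with $H(e)>0$. Since $y\cdot\mathbf n(y)\ge\operatorname{dist}(0,\partial K)$, we have $y\cdot e>0$ wherever $H(\mathbf n(y))\neq0$. This contradicts (8.3). Thus $\nabla^2N_0(x_0)$ is negative definite.

*Step 4. The shape does not degenerate.*

By Steps 1 and 3, $N_0(x)\le T/2-c|x-x_0|^2$ in $\Omega_0$. In $\Omega(t)$ we have $N_0-t/2=N_t>0$, so $D\le CR$. Also
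$$
R^2/2=N_t(x_0)\le C|\Omega(t)|^{2/3}.
$$
By convexity, $\Omega(t)$ contains a ball of radius $cR$. Lemma 8.2 gives $\liminf_{t\to T}q>0$, and Proposition 4.1 gives ellipsoidal collapse. Finally $\nabla^2N_t(x_0)$ is independent of $t$, so it equals $A_E$. ∎

*Proof of Theorem 1.1.* Parts (b), (c) and (d) are Proposition 6.3, Proposition 4.1 and Corollary 6.1. Part (a) follows from Theorem 3.3 and the openness of $\mathcal G$.

The expansion in (e) is Theorem 3.1. Suppose that $\sigma>0$ and $h_1=0$. Then (3.1) gives $W_E=0$ in $E$, so $\mathbf v\cdot\mathbf n=0$ on $\partial E$. The identity $\|\mathbf e(\mathbf v)\|_{L^2}^2=-2\int_{\partial E}\kappa\,\mathbf v\cdot\mathbf n$ then gives $\mathbf e(\mathbf v)=0$. By (1.1), the pressure and hence $\kappa$ are constant. So $E$ is a ball. ∎

## Appendix A. Local solvability

We prove Proposition 2.1 by abstract parabolic theory. Local results for the two uncoupled problems are in [ES, GP].

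Write $\Gamma=\{x+h(x)\nu(x):x\in\Sigma\}$, with $\Sigma$ a smooth closed surface and $\nu$ a smooth transversal field. Then (2.1) becomes
$$
\partial_th=F(h):=V_h/(\nu\cdot\mathbf n_h).
$$
Put $X_0=W_p^{1-1/p}(\Sigma)$ and $X_1=W_p^{2-1/p}(\Sigma)$, with norms $\|\cdot\|_0$ and $\|\cdot\|_1$.

### A.1. Smooth dependence on the domain

Near a given $h\in X_1$, extend the parametrization to a $W_p^2$ diffeomorphism of $\mathbb R^3$ that is the identity far away and depends affinely on $h$. Since $p>3$, the space $W^1_p$ is an algebra of continuous functions. So the coefficients of the pulled-back problems depend analytically on $h$ in $W_p^1$.

We solve (1.2) with $W_p^2$ regularity near the boundary. We solve (1.1) in $W_p^1\times L^p$, with six Lagrange multipliers for the constraints, in the weak form
$$
\int_\Omega\Big(\tfrac12\mathbf e(\mathbf v):\mathbf e(\zeta)-P\operatorname{div}\zeta\Big)=-\frac12\int_\Gamma\operatorname{div}_\Gamma\zeta.
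$$
The right side is a bounded functional of $\zeta\in W^1_{p'}$. Indeed, its coefficients lie in $X_0$, and the tangential derivatives of the trace of $\zeta$ lie in $X_0^*$.

Both linear operators are isomorphisms for smooth $h$. For general $h$, freezing the continuous leading coefficients gives the usual a priori estimates up to compact terms. The kernels are trivial, by the energy identity and Korn's inequality. By stability of the semi-Fredholm index, both operators are again isomorphisms.

Thus $F$ is a smooth map from an open subset of $X_1$ to $X_0$. It is also smooth in the reference embedding and in $\nu$. For smoother $h$, the same argument with Schauder estimates shows that the pullbacks of $\phi$, $\mathbf v$, $N$ and $W$ depend smoothly on $h$ in Hölder spaces, with a fixed loss of derivatives.

### A.2. The linearization

We show that $F'(h)$, with domain $X_1$, generates an analytic semigroup on $X_0$.

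First let $h$ be smooth. A normal displacement $w$ changes $\phi$ by the decaying harmonic function with boundary values $|\nabla\phi|w$. It changes the traction by $\frac12(\Delta_\Gamma w)\mathbf n$, up to terms of first order in $w$.

The Dirichlet-to-Neumann map of the Laplacian and the traction-to-velocity map of the Stokes system are classical pseudodifferential operators of orders $1$ and $-1$. The first has principal symbol $|\xi|$. The normal–normal entry of the principal symbol of the second is $1/(2|\xi|)$. Hence $\mathsf A=F'(h)$ has order one and principal symbol
$$
-\Big(\frac\beta2|\nabla\phi|+\frac\alpha4\Big)|\xi|_\Gamma+i\,b\cdot\xi.
$$
Here $b$ is real, and is bounded in terms of $|\mathbf v|$, $|\nabla\phi|$ and the $C^1$ geometry. The coefficient of $-|\xi|_\Gamma$ is positive by Hopf's lemma.

Freeze the symbol on a fine partition of unity with bounded overlap. Apply Mikhlin's theorem to the frozen operators, and sum the $p$-th powers of the norms. For $\operatorname{Re}\lambda\ge\omega$ this gives
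$$
|\lambda|\|w\|_0+\|w\|_1\le M\|(\lambda-\mathsf A)w\|_0+M'\|(\lambda-\mathsf A)w\|_{L^p}.\tag{A.1}
$$
Commutators and derivatives of the partition produce only lower-order terms, so they affect only $\omega$ and $M'$. The constant $M$ depends only on the overlap and on pointwise bounds for the principal symbol. Since $\lambda-\mathsf A$ is elliptic of index zero, it is invertible.

Now let $h\in X_1$ be arbitrary. The constant $M$ is uniform for smooth $h'$ near $h$. Choose $h'$ so that $\mathsf B=F'(h)-F'(h')$ has norm at most $1/(4M)$ from $X_1$ to $X_0$. As a map into $L^p$, the operator $\mathsf B$ is compact, so
$$
M'\|\mathsf Bw\|_{L^p}\le\tfrac14\|w\|_1+C\|w\|_0.
$$
Thus (A.1) persists for $F'(h')+s\mathsf B$, $0\le s\le1$, with larger constants. The method of continuity proves the claim.

### A.3. Existence, uniqueness and smoothing

We use the following theorem [L, §8.1]. Suppose that $F$ is $C^2$ on an open subset of $X_1$, that $X_1$ is dense in $X_0$, and that each $F'(h)$ generates an analytic semigroup with domain $X_1$. Then $\partial_th=F(h)$ has a solution in $C([0,\delta];X_1)\cap C^1([0,\delta];X_0)$, with $\delta$ locally uniform in the initial value. This solution lies in the weighted Hölder space $C^\gamma_\gamma((0,\delta];X_1)$, with locally uniform bounds. It is unique in that class and depends continuously on the initial value.

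We apply the theorem with $(\alpha,\beta)$ as additional unknowns that are constant in time. If a solution in the sense of Section 1 is restarted at a time $t_0>0$, it belongs to the uniqueness class. Letting $t_0\to0$ and using continuous dependence proves uniqueness in our class.

For smoothing, let $\theta_\mu$ be the flow of a smooth vector field $Z$ on $\Sigma$. The function $h\circ\theta_\mu$ solves the equation built from the correspondingly shifted reference embedding and field. By A.1, the quotient $w_\mu=(h\circ\theta_\mu-h)/\mu$ solves a linear equation
$$
\partial_tw_\mu=\mathsf A_\mu(t)w_\mu+f_\mu(t).
$$
On $[t_0,\delta]$, with $t_0>0$, both $\mathsf A_\mu\in\mathcal L(X_1,X_0)$ and $f_\mu\in X_0$ are uniformly Hölder continuous in $t$. Moreover $\mathsf A_\mu(t)\to F'(h(t))$ uniformly, and $w_\mu(t_0)$ is bounded in $X_0$.

The linear theory [L, Chapter 6] bounds $w_\mu$ in $C^\gamma([t_1,\delta];X_1)$ for $t_1>t_0$. Hence $Zh$ lies in that space. The differentiated equation has the same linear part, so the argument can be repeated for all derivatives. The bounds are locally uniform in the data, and time regularity follows from the equation. Interpolation gives continuous dependence in $C^\infty$, and continuation gives the maximal solution. ∎
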